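# Correlations in strongly interacting two-dimensional dipolar bosons: the exact energy through anharmonic order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the ground state of two-dimensional bosons with repulsive dipolar interactions in the thermodynamic limit. We prove that at large coupling $\gamma$ the energy per particle is $E_0\gamma^{3/2}+E_1\gamma^{5/4}+E_2\gamma+o(\gamma)$. The coefficient $E_2$ is an explicit integral over the cubic and quartic phonon vertices of the triangular lattice. We also determine the limiting positions, weights and profiles of the peaks of the pair distribution function. No parameter is fitted, and no crystalline order is assumed. The proof rests on exact equations for the logarithmic derivatives of the wave function and on the recently established optimality of the triangular lattice.

## I. Introduction

Polar molecules and magnetic atoms give access to quantum gases with dipolar forces [1]. If the dipoles are confined to a plane and polarized normal to it, they repel as $1/r^3$, and one coupling constant $\gamma$ controls the ground state.

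Quantum Monte Carlo (QMC) studies of this system find a fluid at moderate coupling and a triangular crystal above $\gamma\simeq290$ [2–5]. Neural-network wave functions have recently been applied as well [6]. Abedinpour, Asgari and Polini [7] obtained the pair distribution function $g(r)$ from a hypernetted-chain scattering equation. Their three-body term carries a weight $\alpha(\gamma)$ fitted to QMC energies for $1\le\gamma\le256$. The energy is therefore an input to their most accurate scheme, and the error in $g(r)$ is not controlled.

In this Article we derive both quantities from the Schrödinger equation in the limit of strong coupling. The main result is the energy through its first anharmonic term. Bosonic exchange, vacancies, dislocations and grain boundaries are all allowed.

Formal expansions about an assumed crystal go back to Wigner, and the anharmonic term to Carr, Coldwell-Horsfall and Fein [8]; see Ref. [9] for its recent use for planar electrons. The crystalline limit of dipoles was treated in Ref. [4]. Helffer and Sjöstrand [10] proved semiclassical expansions in the thermodynamic limit for a single, uniformly nondegenerate well. Here the phonons are gapless and the potential has many competing wells. We know of no earlier proof of the anharmonic term for a translation-invariant continuum gas in two or more dimensions.

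Our classical input is the proof [11,12] of the planar Cohn–Kumar conjecture [13]. It is contained in recent preprints, is computer-assisted, and enters only through Lemma 1. A related bound on classical defects has been announced for Coulomb forces [14].

Section II introduces the model and the classical estimate. Section III develops the quantum theory. Section IV states and proves the results, and Sec. V summarizes them.

## II. Dipolar interactions

Consider $N$ bosons of mass $m$ and density $n$ on a torus of fixed shape, with pair potential $C_{\rm dd}/(4\pi r^3)$. Put $r_0=mC_{\rm dd}/(4\pi\hbar^2)$ and $\gamma=nr_0^2$. We measure lengths in units of $n^{-1/2}$ and energies in units of $\gamma^{3/2}\hbar^2/(mr_0^2)$. Then

$$
H=-\frac{\epsilon^2}{2}\nabla^2+V,\qquad V(X)=\frac12\sum_i\Phi_i,\qquad \Phi_i=\sum_{x\in X\setminus\{x_i\}}v(x-x_i), \tag{1}
$$

where $v(x)=|x|^{-3}$, $\epsilon=\gamma^{-1/4}$, and the configuration $X$ is extended periodically.

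Let $\Lambda$ be the triangular lattice of unit density, with spacing $a=(4/3)^{1/4}$. Its energy per site is $E_0=\frac12\sum_{\lambda\ne0}v(\lambda)\simeq4.446$ [2].

Choose a smooth $\omega_0:[0,\infty)\to[0,1]$ equal to $1$ below $1.4a$ and to $0$ above $1.6a$. We measure the distortion near particle $i$ by

$$
d_i^2=\sum_{j\ne i}\omega_0(r_{ij})(r_{ij}-a)^2+\Big(\sum_{j\ne i}\omega_0(r_{ij})-6\Big)^2 .
$$

If $d$ is small at a particle and at its neighbors, that particle is the center of a nearly regular hexagon.

**Lemma 1.** There is $c>0$ such that, on every torus of area $N$,

$$
V(X)-NE_0\ge c\,\mathcal D(X),\qquad \mathcal D=\sum_i\min(d_i^2,1)+\big|\{x:\operatorname{dist}(x,X)>a\}\big| .
$$

*Proof.* We use the following facts from Ref. [11], as recorded in Ref. [12] (Proposition 4.1, and Lemma 4.2 with Step 3 of its proof). For each $t>0$ there is a radial Schwartz function $P_t$ with

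$$
Q_t:=e^{-\pi t|x|^2}-P_t\ge0,\qquad \hat P_t\ge0,\qquad \hat P_t(0)-P_t(0)=\sum_{\lambda\ne0}e^{-\pi t|\lambda|^2},
$$

and $Q_t=0$ on $\Lambda\setminus\{0\}$. For $t\ge1$, $\hat P_t$ is positive near the origin, and $Q_t\ge c_t(|x|-a)^2$ for $|x|\le a$. By smoothness, a bound of the last form extends to $|x|\le a+a_t$ for some $a_t>0$.

By Poisson summation, the excess of the Gaussian energy over its lattice value is half of

$$
\sum_{i}\sum_{x\ne x_i}Q_t(x-x_i)+\frac1N\sum_{k\ne0}\hat P_t(k)\Big|\sum_je^{2\pi ik\cdot x_j}\Big|^2 ,
$$

which is nonnegative. Fix $t\ge1$. Let $\mu$ be the counting measure of $X$. Let $\varphi$ be a Schwartz function with $\hat\varphi(0)=1$ and spectrum in a small disc on which $\hat P_t>0$. The excess bounds a multiple of the integral over the torus of

$$
\mathfrak e(x)=\sum_{r_{ij}<a+a_t}\frac{(r_{ij}-a)^2}{(1+|x_i-x|)^3}+\int\frac{|\varphi*(\mu-1)|^2(y)}{(1+|y-x|)^3}\,dy .
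$$

We claim that $X$ is arbitrarily close to a triangular lattice in the disc $B(x,4a)$ once $\mathfrak e(x)$ is small enough. Take configurations with $\mathfrak e(0)\to0$. Their local particle numbers grow at most polynomially with distance, so a subsequence converges to a set $Z$ with $\varphi*(\mu_Z-1)=0$. All distances in $Z$ lie in $\{a\}\cup[a+a_t,\infty)$.

In such a packing every Voronoi cell has area at least $1$, with equality only for the regular hexagon [15]. By compactness and the gap in the allowed distances, every other cell has area at least $1+c'$ within a fixed distance of its center.

Take a band-limited $F_0\asymp(1+|x|)^{-4}$ with $|\partial^jF_0|\le C_jF_0$, obtained by smoothing $(1+|x|)^{-4}$. Put $F=F_0(\cdot/L)$. For large $L$ we have $\sum_ZF=\int F$ and $\sum_Z\nabla^2F=0$. Hence

$$
\sum_{z\in Z}\Big[\int_{{\rm cell}(z)}F-F(z)-c_6\nabla^2F(z)\Big]=0,
$$

where $c_6$ is chosen to cancel the second-order Taylor term on a regular hexagon. The regular cells contribute $O(1/L)$ in total. Each irregular cell contributes at least $(c'-C/L)F(z)$. Letting $L\to\infty$ excludes irregular cells and proves the claim.

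It follows that $\int\mathfrak e$ controls the empty area. It also controls the number of particles whose surroundings are not close to a lattice; particles crowded into one small square are counted by their pair terms. For all other particles, $d_i^2$ is a sum of six pair terms. Thus the Gaussian excess is at least $c(t)\mathcal D$. The best constant $c(t)$ is measurable, and positive for $t\ge1$. Integrate using $v(x)=2\pi\int_0^\infty t^{1/2}e^{-\pi t|x|^2}dt$. ∎

Filling the torus with a slightly compressed lattice shows that $\min V/N\to E_0$. Below, $N\ge N_0(\epsilon)$ is so large that $\min V/N\le E_0+\epsilon$ and the torus is much wider than $1/\epsilon$. Constants in $\lesssim$ are independent of $\epsilon$ and $N$.

The dynamical matrix is

$$
D(k)=\sum_{\lambda\ne0}v''(\lambda)(1-\cos k\cdot\lambda).
$$

Ewald summation gives $|\partial^jD|\lesssim|k|^{2-j}$ in the Brillouin zone. Lemma 1, applied to small periodic displacements, gives $D(k)\gtrsim|k|^2$. We set $\Omega=\sqrt D$ and also regard $D$ and $\Omega$ as convolution operators on $\Lambda$. For such operators, $\operatorname{tr}$ is the trace per site.

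## III. Theory

### A. Exact equations and a priori bounds

The bosonic ground state $\Psi$ is positive away from collisions and is also the ground state without symmetry restriction. Let $\mathcal E_N$ be its energy. We write $\langle\cdot\rangle$, $\mathbb P$ and $\|\cdot\|$ for the mean, probability and $L^2$ norm with respect to $\Psi^2$. Define

$$
s=-\epsilon\nabla\ln\Psi,\qquad h=\nabla s,\qquad f=\nabla V,\qquad M=\nabla f .
$$

For a vector field $\xi$ on configuration space put $\delta\xi=s\cdot\xi-\frac\epsilon2\operatorname{div}\xi$. Then

$$
\langle Z\,\delta\xi\rangle=\tfrac\epsilon2\langle\xi\cdot\nabla Z\rangle,\qquad \mathcal L:=\delta\nabla=\epsilon^{-1}\Psi^{-1}(H-\mathcal E_N)\Psi\ge0 . \tag{2}
$$

Differentiating the Schrödinger equation $V-\mathcal E_N=\frac12|s|^2-\frac\epsilon2\operatorname{div}s$ gives

$$
\mathcal Ls=f,\qquad \mathcal Lh+h^2=M . \tag{3}
$$

Equations of this kind are familiar from Refs. [10,16]. Below, $e$ denotes either of the two constant unit fields that move particle 1.

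**Lemma 2.** There is $C_0$ such that, for $\epsilon\le1$ and every integer $j\ge1$,

$$
\langle\Phi_1^j\rangle\lesssim1,\quad \mathbb P(\Phi_1>C_0)\lesssim\epsilon^j,\quad \langle|s_1|^{2j}\rangle\lesssim\epsilon^j,\quad \|he\|\lesssim1,\quad \|f_1\|^2\lesssim\epsilon .
$$

*Proof.* We ignore the constant interaction of a particle with its own images. Let $\Psi'$ and $\mathcal E'$ refer to $N-1$ particles on the same torus. Outside discs of radius $1/4$ around those particles, $\int\Phi_1dx_1\le8\pi N$. Hence $\Phi_1\le C$ on at least half of the torus. Since $|\nabla\Phi_1|\lesssim\Phi_1^{4/3}$, the trial state $\Psi'\chi(\Phi_1)$, with a smooth cutoff $\chi$, gives $\mathcal E_N-\mathcal E'\le\mu_0$ for a constant $\mu_0\ge1$.

We now use Agmon's argument [17]. The inequality $H\ge\mathcal E'+\Phi_1$ implies

$$
\langle F^2(\Phi_1-\mu_0)\rangle\le\tfrac{\epsilon^2}2\langle|\nabla F|^2\rangle .
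$$

Take $F=y^j$ with $y=(\Phi_1-2\mu_0)_+$, truncated at first. This gives

$$
\langle y^{2j}(1+y)\rangle\lesssim\epsilon^2\langle y^{2j-2}+y^{2j+2/3}\rangle .
$$

Young's inequality and induction yield $\langle y^{2j}\rangle\lesssim\epsilon^{2j}$, which proves the first two bounds.

By Harnack and Schauder estimates, each derivative of $\ln\Psi$ is bounded, at fixed $N$ and $\epsilon$, by a power of the inverse smallest separation. The moments just obtained therefore justify all our integrations by parts.

We have $|Me|\lesssim\Phi_1^{5/3}$, and Eq. (3) gives $\|he\|^2=\langle e\cdot Me\rangle\lesssim1$. With $y=e\cdot he$, it also gives $\langle y_+^{j+2}\rangle\le\langle y_+^j\,e\cdot Me\rangle$, so $y_+$ has bounded moments. The last claims follow from Eq. (2):

$$
\langle(s\cdot e)^{2j}\rangle=\tfrac\epsilon2(2j-1)\langle(s\cdot e)^{2j-2}y\rangle,\qquad \langle(f\cdot e)^2\rangle=\tfrac\epsilon2\langle he\cdot Me\rangle .\qquad∎
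$$

The kinetic energy per particle is $\tau=\frac12\langle|s_1|^2\rangle=\frac\epsilon4\langle\operatorname{tr}h_{11}\rangle\lesssim\epsilon$. The Hellmann–Feynman theorem gives

$$
\frac{\mathcal E_N-\min V}{N}=\int_0^\epsilon\frac{2\tau(\epsilon')}{\epsilon'}\,d\epsilon' . \tag{4}
$$

With Lemma 1, this shows that $\langle\mathcal D\rangle/N\lesssim\epsilon$. It remains to compute $\tau$ to accuracy $o(\epsilon^2)$.

Let $\mathcal A$ be the event that every particle within distance $1/\epsilon$ of particle 1 has $\Phi\le C_0$. On $\mathcal A$ these particles are uniformly separated. By exchange symmetry and Lemma 2, $\mathbb P(\mathcal A^c)$ is smaller than any power of $\epsilon$. In averages that do not contain $h$, we may discard $\mathcal A^c$ by Hölder's inequality.

### B. Local lattice charts

Fix a small $\delta_0>0$. Choose a smooth $\chi_0\ge0$ that vanishes below $C_0$ and equals $1$ above $2C_0$. Call particle $i$ *good* if $\sigma_i:=d_i^2/\delta_0^2+\chi_0(\Phi_i)<1$.

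An *$\ell$-chart*, for $\ell\ge2$, assigns a good particle $x_\lambda$ to each site $|\lambda|\le8\ell$. It puts particle 1 at $\lambda=0$ and preserves neighbors and their cyclic order.

A chart exists if all particles within distance $C\ell$ of particle 1 are good. Indeed, nearly equilateral triangles then tile that region, six at each vertex, and can be mapped consistently onto triangles of $\Lambda$, as in Ref. [18]. The gradient of this piecewise affine map is within $O(\delta_0)$ of a rotation. By John's theorem [19], such a map is bi-Lipschitz, with constants $1\pm O(\delta_0)$, on the concentric disc of half the radius. In particular, the chart contains every particle of that smaller region.

Charts come in sets of six, related by rotations. From now on $\langle\cdot\rangle$ includes the average over these six. A quantity defined through a chart is zero if the chart does not exist. Since $\Psi^2$ is symmetric, moving the origin of a chart preserves averages. We call this *stationarity*.

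Put $\Sigma_\ell=\sum_{|\lambda|\le8\ell}\sigma_\lambda^p$ and $w_\ell=\chi(\Sigma_\ell)$. Here $0\le\chi\le1$ is smooth, equals $1$ near $0$, and vanishes on $[1/2,\infty)$. The function $w_\ell$ is smooth, and the particle labels of the chart are locally constant on its support. For $\ell\le\epsilon^{-1/2}$, counting bad particles on $\mathcal A$ and using stationarity gives

$$
\langle1-w_\ell\rangle\lesssim\epsilon\ell^2 . \tag{5}
$$

Where $\Sigma_\ell<1$, the first and second derivatives of $\Sigma_\ell$ have entrywise $\ell^1$ norms $\lesssim\sum\sigma_\lambda^{p-2}\lesssim\ell^{4/p}\le\epsilon^{-\eta}$. Here $\eta$ denotes an exponent that is as small as we wish for large $p$; it may change from line to line. If $c$ is a smooth function of $\Sigma_\ell$, constant near $0$ and vanishing near $1$, then Lemma 2 and Hölder's inequality give

$$
\|\mathcal Lc\|^2\lesssim\epsilon^{1-\eta}\,\epsilon\ell^2 . \tag{6}
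$$

Identify the plane with $\mathbb C$. For a nearest-neighbor vector $\alpha$, put $b=(x_{\lambda+\alpha}-x_\lambda)/\alpha$, and choose $\arg b$ continuously over the chart. Fix a dyadic radius $\ell_0\ge2$. Let $\theta$ be the average of $\arg b$ over the bonds in $|\lambda|\le\ell_0$, and let $R$ be the rotation by $\theta$. Then $|\nabla\theta|\lesssim1/\ell_0$, and the first two derivatives of $\theta$ have bounded $\ell^1$ norms. The displacements are

$$
u_\lambda=R^T(x_\lambda-x_0)-\lambda .
$$

**Lemma 3.** Let $\ell_0\le\ell\le\epsilon^{-1/2}$ and $|\lambda|,|\mu|\le\ell$. Let $0\le W\le1$ be supported on $\ell$-charts. Then

$$
\langle W|u_\lambda-u_\mu|^2\rangle\lesssim\epsilon|\lambda-\mu|^2(\ell_0+\ln\ell)^2 . \tag{7}
$$

If also $\langle1-W\rangle\lesssim\epsilon\ell^2$, then

$$
|\langle W(u_\lambda-u_\mu)\rangle|\lesssim\epsilon|\lambda-\mu|\,\ell^2 . \tag{8}
$$

*Proof.* By summing along a path, it suffices to treat one bond. Put $z=\ln|b|+i(\arg b-\theta)$, so that $u_{\lambda+\alpha}-u_\lambda=\alpha(e^z-1)$. By stationarity, the stretch $\ln|b|$ has $L^2$ norm $O(\sqrt\epsilon)$. So does the difference $\Delta$ of $\arg b$ between consecutive bonds at a vertex.

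The rigidity theorem [20] states that on each disc the mean square distance of a gradient from one suitable rotation is at most $C$ times its mean square distance from $SO(2)$. The constant does not depend on the radius. Rotations of nested discs of comparable radii therefore differ by $O(\sqrt\epsilon)$ in $L^2$. A chain of $O(\ln\ell)$ discs joins our bond to a bond at the origin. The angle of the latter differs from $\theta$ by an average of sums of $O(\ell_0)$ terms $\Delta$. This proves Eq. (7).

The six values of $\Delta$ at a vertex sum to zero, so $\langle\Delta\rangle=0$ at the origin of a $2$-chart. Next, give each particle with a $2$-chart one third of each adjacent triangle. These regions do not overlap. They cover every point within $2a$ of a particle that has a $4$-chart. If $\alpha'$ is $\alpha$ rotated by $\pi/3$, it follows that

$$
0\le1-\langle(x_\alpha-x_0)\wedge(x_{\alpha'}-x_0)\rangle\lesssim\mathbb P(\text{no $4$-chart})+N^{-1}\big\langle|\{\operatorname{dist}(\cdot,X)>2a\}|\big\rangle . \tag{9}
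$$

The right side is $O(\epsilon)$. Expanding the wedge product gives $\langle\ln|b|\rangle=O(\epsilon)$ at the origin.

By stationarity and Cauchy–Schwarz, moving either average to another site and inserting $W$ changes it by $O(\sqrt\epsilon\sqrt{\epsilon\ell^2})$. Now $\operatorname{Im}z$ is an average of sums of $O(\ell)$ terms $\pm\Delta$. Hence both $\langle Wz\rangle$ and $\langle W|z|^2\rangle$ are $O(\epsilon\ell^2)$, which proves Eq. (8). ∎

### C. The kinetic energy resolved in frequency

Sums over the two choices of $e$ are understood from now on. Since $\delta e=s\cdot e$ has mean zero, the spectral theorem gives

$$
\tau=\frac\epsilon{2\pi}\int_0^\infty\beta(\nu)\,d\nu,\qquad \beta(\nu)=\frac2\epsilon\Big\langle\delta e\,\frac{\mathcal L}{\mathcal L^2+\nu^2}\,\delta e\Big\rangle . \tag{10}
$$

Put $|Z|_*^2=\langle Z(\mathcal L+\nu)^{-1}Z\rangle$. By Eq. (2), $\langle\delta\psi\,\mathcal L^{-1}\delta\psi\rangle\le\frac\epsilon2\|\psi\|^2$. Therefore $|\delta\psi|_*^2\le\frac\epsilon2\|\psi\|^2$, and the quadratic form

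$$
\Theta(\psi)=\|\psi\|^2-\frac2\epsilon\Big\langle\delta\psi\,\frac{\mathcal L}{\mathcal L^2+\nu^2}\,\delta\psi\Big\rangle
$$

satisfies $0\le\Theta(\psi)\le\|\psi\|^2$.

For a smooth field $\xi$ define, with repeated coordinate indices summed,

$$
(T_1)_i=f\cdot\partial_i\xi,\quad (T_2)_i=\delta(\partial_i\xi),\quad T_3=h_{ij}\partial_i\xi_j,\quad T_4=h_{ik}\,\partial_i\xi_j\,\partial_j\xi_k .
$$

**Lemma 4.** Let $\psi=e-(M+\nu^2)\xi$ and $T=\|T_1\|+\nu\|T_2\|+\sqrt{\epsilon\nu}\,\|T_3\|$. Then

$$
\beta=\langle|e|^2-\nu^2e\cdot\xi\rangle-\nu^2\langle\xi\cdot\psi\rangle-\Theta(\psi)+\epsilon\nu^2\langle T_4\rangle+O\big(T^2+T\|\psi\|\big), \tag{11}
$$

with an absolute constant.

*Proof.* Equation (3) and the definitions give

$$
\nabla(f\cdot\xi)=M\xi+T_1,\qquad \nabla\delta\xi=h\xi+T_2,\qquad \delta(h\xi)=f\cdot\xi-\tfrac\epsilon2T_3 .
$$

For $Z=f\cdot\xi+i\nu\,\delta\xi$, the residual is therefore

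$$
\varrho:=\delta e-(\mathcal L-i\nu)Z=\delta(\psi-T_1)-i\nu\big(\delta T_2-\tfrac\epsilon2T_3\big).
$$

Without complex conjugation we have the identity

$$
\langle\delta e\,(\mathcal L-i\nu)^{-1}\delta e\rangle=2\langle Z\delta e\rangle-\langle Z(\mathcal L-i\nu)Z\rangle+\langle\varrho\,(\mathcal L-i\nu)^{-1}\varrho\rangle .
$$

The real part of the left side is $\epsilon\beta/2$. By Eq. (2), the first two terms on the right have real part

$$
\tfrac\epsilon2\big[\|e-\nu^2\xi\|^2+\nu^2\|\nabla\delta\xi\|^2-\|\psi-T_1\|^2\big].
$$

In the last term we use $|(x-i\nu)^{-1}|\le\sqrt2/(x+\nu)$ for $x\ge0$, together with $|\varrho-\delta\psi|_*\lesssim\sqrt\epsilon\,T$. Replacing $\varrho$ by $\delta\psi$ then costs $\epsilon\,O(T^2+T\|\psi\|)$.

Finally, Eqs. (2) and (3) give

$$
\langle\xi\cdot M\xi\rangle=\|h\xi\|^2+\epsilon\langle\xi_k\,\partial_j\xi_i\,\partial_jh_{ik}\rangle,\qquad 2\langle h\xi\cdot T_2\rangle=\epsilon\langle\xi_k\,\partial_i\xi_j\,\partial_jh_{ik}\rangle+\epsilon\langle T_4\rangle .
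$$

The tensor $\partial_jh_{ik}$ is totally symmetric. Thus $\|\nabla\delta\xi\|^2=\langle\xi\cdot M\xi\rangle+\epsilon\langle T_4\rangle+\|T_2\|^2$. Collecting terms gives Eq. (11). ∎

### D. A test field that avoids defects

We take for $\xi$ the lattice Green function $G=(D+\nu^2)^{-1}$, cut off at the distance of the nearest defect. A smooth radial partition of unity gives

$$
G=G_*+\sum_{\ell=2,4,8,\dots}G_\ell .
$$

Here $G_*$ is supported at the origin and $G_\ell$ in $\ell/8\le|\lambda|\le\ell/2$.

The bounds on $D$ give $|\partial^jG(k)|\lesssim|k|^{2-j}(k^2+\nu^2)^{-2}$ for $j\ge1$. Dyadic integration by parts then bounds the lattice differences of $G_\ell$ of order $j\le2$ by $CA_\ell\ell^{-j}$, where

$$
A_\ell=\frac{\ln(2+1/\nu)}{(1+\nu\ell)^4} .
$$

With $\Delta_m\phi(\lambda)=\phi(\lambda+m)-\phi(\lambda)$, it follows that

$$
|G_\ell|_2\lesssim A_\ell\ell,\quad |\Delta_mG_\ell|_2\lesssim A_\ell\min(|m|,\ell),\quad |(D+\nu^2)G_\ell|_2\lesssim A_\ell(1+\nu\ell)^2/\ell . \tag{12}
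$$

The first two bounds also hold for $G_*$, with $\ell=1$ and $A_*=\ln(2+1/\nu)(1+\nu)^{-2}$.

Let $r$ be the largest dyadic radius in $[\ell_0,\epsilon^{-1/2}]$ for which a chart exists. Put $r=0$ if there is none. For a matrix function $\phi$ with the point symmetry of $\Lambda$, let $\iota\phi$ be the field equal to $R\phi(\lambda)R^Te$ at $x_\lambda$ for $|\lambda|\le r$, and zero elsewhere. It does not depend on the choice among the six charts. Since $\phi(0)$ is scalar, it is defined even for $r=0$.

Set $\bar w_\ell=w_{\max(\ell,\ell_0)}$ for $\ell\le\epsilon^{-1/2}$ and $\bar w_\ell=0$ otherwise. Our test field is the smooth field

$$
\xi=\iota G_*+\sum_\ell\bar w_\ell\,\iota G_\ell . \tag{13}
$$

The first term of Eq. (11) is then exactly $\beta_0(\nu)=\operatorname{tr}[D(D+\nu^2)^{-1}]$. With $\mathcal R\phi=M\iota\phi-\iota D\phi$, the residual is

$$
\psi=\sum_\ell(1-\bar w_\ell)\,\iota(D+\nu^2)G_\ell-\mathcal RG_*-\sum_\ell\bar w_\ell\,\mathcal RG_\ell . \tag{14}
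$$

We split $\mathcal R$ into a *bulk* part, from pairs with both sites in $|\lambda|\le r$, and an *edge* part. The following estimates are uniform in $\nu$ and $\ell_0$.

*(i) Cutoff terms.* For $\ell\ge\ell_0$ we use Eqs. (5) and (12). The corresponding term in the first sum of Eq. (14) has $L^2$ norm $\lesssim\sqrt\epsilon A_\ell(1+\nu\ell)^2$ and $L^1$ norm $\lesssim\epsilon A_\ell(1+\nu\ell)^2\ell$.

*(ii) Edge terms.* Since $|v''(x)|\lesssim|x|^{-5}$, the edge part of $\mathcal RG_\ell$ has size $\lesssim A_\ell\ell r^{-3}$ on $\mathcal A$. Each positive value of $r$ has probability $\lesssim\epsilon r^2$. We sum over dyadic $r\ge\bar\ell:=\max(\ell,\ell_0)$. This gives an $L^2$ norm $\lesssim\sqrt\epsilon A_\ell\ell/\bar\ell^2$ and an $L^1$ norm $\lesssim\epsilon A_\ell\ell/\bar\ell$. The same holds for $G_*$, apart from a term of size $O(A_*)$ on the event $r=0$.

*(iii) Bulk terms.* A pair at lattice separation $m$ enters through $v''(m+\Delta_mu)-v''(m)$. The chart is bi-Lipschitz, so this difference is $O(|m|^{-6}|\Delta_mu|)$. It differs from its linearization by $O(|m|^{-7}|\Delta_mu|^2)$.

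By Eq. (7), the bulk part of $\bar w_\ell\mathcal RG_\ell$ has $L^2$ norm at most

$$
C\sqrt\epsilon A_\ell\sum_{m\ne0}|m|^{-5}\big(\ell_0+\ln(\ell+|m|)\big)\min(|m|,\ell)\lesssim\sqrt\epsilon A_\ell(\ell_0+\ln\ell). \tag{15}
$$

Now pair it with $\bar w_{\ell'}\iota G_{\ell'}$ and symmetrize over the two sites of each pair. By Eqs. (7) and (8), the mean is at most

$$
C\epsilon A_\ell A_{\ell'}\sum_{m\ne0}\frac{(\ell+\ell'+\ell_0+|m|)^2}{|m|^5}\min(|m|,\ell)\min(|m|,\ell')\lesssim\epsilon A_\ell A_{\ell'}(\ell+\ell'+\ell_0)^2 . \tag{16}
$$

Both estimates include $G_*$.

*(iv) Derivative terms.* Apart from a constant field, $\xi$ is a sum of terms $c\phi$. The factor $c$ is $\bar w_\ell$, $\bar w_\ell\cos2\theta$ or $\bar w_\ell\sin2\theta$. The field $\phi$ is locally constant on the support of $c$, and

$$
|\phi|_\infty\lesssim A_\ell,\qquad|\phi|\lesssim A_\ell\ell,\qquad|M\phi|\lesssim A_\ell,\qquad|\phi\cdot M\phi|\lesssim A_\ell^2 .
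$$

For any nonnegative weight $c$ of the kind in Eq. (6), at radius $\bar\ell$, Eqs. (2) and (3) give

$$
\begin{aligned}
\|c\,h\phi\|^2&=\langle c^2\phi\cdot M\phi\rangle-\langle\mathcal L(c^2)\,\phi\cdot h\phi\rangle,\\
\|c\,f\cdot\phi\|^2&=\tfrac\epsilon2\langle c^2M\phi\cdot h\phi+(f\cdot\phi)\nabla c^2\cdot h\phi\rangle,\\
\|c\,s\cdot\phi\|^2&=\tfrac\epsilon2\langle c^2\phi\cdot h\phi+(s\cdot\phi)\,\phi\cdot\nabla c^2\rangle .
\end{aligned} \tag{17}
$$

In the first line use $\mathcal Lc^2=2c\mathcal Lc-\epsilon|\nabla c|^2$, Eq. (6), and $|\nabla c|^2\lesssim\epsilon^{-\eta}c$. The last bound holds because a nonnegative smooth cutoff satisfies $\chi'^2\lesssim\chi$. In the second line, bound $|\nabla c|$ by $\epsilon^{-\eta}$ times a wider weight and apply the first line to that weight. Cauchy–Schwarz and $\epsilon\bar\ell^2\le1$ then yield

$$
\|c\,h\phi\|+\frac{\|c\,f\cdot\phi\|}{\sqrt\epsilon}+\frac{\|c\,s\cdot\phi\|}{\sqrt{\epsilon\ell}}\lesssim A_\ell\big(\|c\|+\sqrt{\pi_\ell}\big),\qquad\pi_\ell=\epsilon^{1-\eta}\bar\ell^2 . \tag{18}
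$$

In terms of this decomposition,

$$
\begin{aligned}
T_1&=\sum(f\cdot\phi)\nabla c, & T_2&=\sum\big[(s\cdot\phi)\nabla c-\tfrac\epsilon2\nabla(\phi\cdot\nabla c)\big],\\
T_3&=\sum\nabla c\cdot h\phi, & T_4&=\sum(\phi\cdot\nabla c')(\nabla c\cdot h\phi') .
\end{aligned}
$$

A gradient falling on $\theta$ costs $1/\ell_0$. A gradient falling on $\bar w_\ell$ is bounded by $\epsilon^{-\eta}$ times a weight of norm $\lesssim\sqrt\epsilon\,\bar\ell$. Equation (18) therefore gives

$$
T\lesssim\sqrt\epsilon\,\Gamma(1/\ell_0),\qquad\nu^2|\langle T_4\rangle|\lesssim\Gamma(1/\ell_0)\Gamma(1), \tag{19}
$$

where $\Gamma(x)=\sum_{\ell\le\epsilon^{-1/2}}A_\ell(1+\nu\ell)(x+\sqrt{\pi_\ell})$.

**Proposition 5.** Uniformly in $\nu>0$,

$$
\frac{|\beta-\beta_0|}{\epsilon}\lesssim\ln^6\!\Big(2+\frac1\nu\Big)\Big[\frac1{(1+\nu)^2}+\epsilon^{-\eta}\min\Big(1,\frac\epsilon{\nu^2}\Big)\Big]. \tag{20}
$$

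Consequently $\tau=\frac\epsilon4\operatorname{tr}\Omega+O(\epsilon^2)$.

*Proof.* Take $\ell_0=2$ and abbreviate $L_\nu=\ln(2+1/\nu)$. The dyadic sums in (i)–(iii) give

$$
\|\psi\|\lesssim\sqrt\epsilon L_\nu^3(1+\nu)^{-2},\qquad \nu^2|\langle\xi\cdot\psi\rangle|\lesssim\epsilon L_\nu^3(1+\nu)^{-2}.
$$

For the second bound we pair the $L^1$ estimates in (i) and (ii) with $|\xi|\lesssim A_*+\sum A_\ell\ell$, and use Eq. (16). Also,

$$
\Gamma(1)\lesssim L_\nu^2(1+\nu)^{-3}+L_\nu\epsilon^{-\eta}\min(1,\sqrt\epsilon/\nu).
$$

Lemma 4 now gives Eq. (20). The second term in Eq. (20) has an integral that tends to zero with $\epsilon$. Insert these bounds in Eq. (10) and use $\int_0^\infty\beta_0\,d\nu=\frac\pi2\operatorname{tr}\Omega$. ∎

### E. The local limit of the wave function

Let $U$ be the centered Gaussian field on $\Lambda$ with covariance $\frac12\Omega^{-1}$, and put $\Pi=\Omega U$. The field $U$ exists because $1/|k|$ is integrable in two dimensions.

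Let $\vartheta$ be the average of $\operatorname{Im}[(U_{\lambda+\alpha}-U_\lambda)/\alpha]$ over the bonds in $|\lambda|\le\ell_0$. Bond differences have bounded spectral density, so $\mathbb E\vartheta^2\lesssim\ell_0^{-2}$.

**Proposition 6.** Fix $\ell_0$ and let $\epsilon\to0$ with $N\ge N_0(\epsilon)$.

(a) For every $t>0$, $\mathbb P(d_1>t)=o(\epsilon)$. The right side of Eq. (9) is $o(\epsilon)$, and $\langle1-w_\ell\rangle=o(\epsilon)$ for fixed $\ell$.

(b) Jointly for $|\lambda|\le\ell_0$, in law and with second moments,

$$
\epsilon^{-1/2}\big(u_\lambda,\,R^Ts_\lambda\big)\longrightarrow\big(U_\lambda-U_0-i\vartheta\lambda,\ \Pi_\lambda\big).
$$

*Proof.* We first identify $h$. Along a subsequence, the means $\langle R^Th_{\lambda\mu}R\rangle$, taken with a chart cutoff, converge. By stationarity the limit is a symmetric convolution kernel $\bar h$.

For finitely supported $\phi$, the first identity of Eq. (17) gives $\|w\,hR\phi\|^2\to\phi\cdot D\phi$. The factors $\cos\theta$ and $\sin\theta$ can be included in the weights, and $\mathcal L$ of each weight tends to zero in $L^2$. Jensen's inequality gives $\bar h^2\le D$, and hence $\bar h\le\Omega$.

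Proposition 5 says that $\operatorname{tr}\bar h=\operatorname{tr}\Omega$, so $\bar h=\Omega$. Jensen's inequality is thus saturated, and $R^Th_{\lambda\mu}R\to\Omega(\lambda-\mu)$ in $L^2$.

Equation (2) now shows that any limit of $R^Ts/\sqrt\epsilon$ obeys Gaussian integration by parts with covariance $\Omega/2$. The limit is therefore $\Pi$. All moments converge, by Lemma 2.

Next we remove the zero-point motion from the configuration. Take a symmetric finite-range kernel $K$ with the point symmetry of $\Lambda$. Define

$$
y_1=w_\ell R\sum_\lambda K(\lambda)R^Ts_\lambda ,
$$

with fixed $\ell$ larger than $\ell_0$ and the range of $K$. Define $y_i$ in the same way at every particle. Replace $y_i$ by zero if $|y_i|>\epsilon^{1/3}$; by Lemma 2 this changes the averages below by less than any power of $\epsilon$. Only well-separated particles are moved, so Taylor's theorem gives

$$
\langle V(X-y)\rangle=\langle V\rangle-\langle f\cdot y\rangle+\tfrac12\langle y\cdot My\rangle+O(N\epsilon^{3/2}).
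$$

Per particle, and up to $o(\epsilon)$, the three averages on the right are as follows:

- $\langle V\rangle/N=E_0+\frac\epsilon4\operatorname{tr}\Omega$, by Eq. (4) and Proposition 5, after increasing $N_0$ if necessary.
- $\langle f\cdot y\rangle/N=\frac\epsilon2\operatorname{tr}KD$, by Eq. (2). Derivatives of $w_\ell$ and $R$ are multiplied by $f$, which tends to zero.
- $\langle y\cdot My\rangle/N=\frac\epsilon2\operatorname{tr}KDK\Omega$, by the convergence of $s$. Pairs beyond distance $L$ contribute $O(\epsilon L^{-2})$.

Lemma 1, applied to $X-y$, yields

$$
\limsup\frac{\langle\mathcal D(X-y)\rangle}{N\epsilon}\lesssim\operatorname{tr}\big[(K-\Omega^{-1})D(K-\Omega^{-1})\Omega\big]. \tag{21}
$$

Trigonometric polynomials approximate $\Omega^{-1}$ in $L^2(\Omega\,dk)$. We can therefore make both the right side of Eq. (21) and $\mathbb E|(K\Pi-U)_0|^2$ arbitrarily small. Since $|y_i|\le\epsilon^{1/3}$, every fixed distortion or hole of $X$ survives in $X-y$. This proves (a).

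From (a) and Eq. (7), $\langle|u_\lambda|^3+|u_\lambda|^4\rangle=o(\epsilon)$. We may thus linearize the bond lengths of $X-y$ in $L^2$. By Eq. (21), the field $(u-R^Ty)/\sqrt\epsilon$ has arbitrarily small linearized stretches. A triangulated disc is infinitesimally rigid, so this field is a translation plus an infinitesimal rotation, up to an arbitrarily small $L^2$ error. The definitions of $u_0$ and $\theta$ fix the translation and rotation. Letting $K\Pi\to U$ proves (b). ∎

We also need the mean displacement to order $\epsilon$. For $|\lambda|,|\mu|\le\ell_0$,

$$
\limsup_{\epsilon\to0}\epsilon^{-1}|\langle w_{\ell_0}(u_\lambda-u_\mu)\rangle|\lesssim|\lambda-\mu|/\ell_0 . \tag{22}
$$

To see this, repeat the proof of Eq. (8) using part (a). Up to $o(\epsilon)$, the mean of $\operatorname{Im}z$ vanishes and the mean of $\operatorname{Re}z$ is the same on all bonds.

By part (b), $\langle z^2\rangle/\epsilon$ tends to $\mathbb E[(U_\alpha-U_0)/\alpha]^2+O(1/\ell_0)$. The first term is real and independent of the bond, by the lattice symmetries. Hence $\langle e^z-1\rangle=\epsilon\kappa+O(\epsilon/\ell_0)+o(\epsilon)$ on all bonds, with one real number $\kappa$.

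The covariance matrices of $U$ are symmetric, so $\mathbb E\,U_\lambda\wedge U_\mu=0$. Equation (9) then forces $\kappa=O(1/\ell_0)+o(1)$, which proves Eq. (22).

## IV. Results

Label a phonon by $q=(k,\sigma)$, with $D(k)\hat e_q=\omega_q^2\hat e_q$ and $\hat e_q$ a real unit vector. Let $\int dq$ be the sum over the two branches and the average over the Brillouin zone. Put

$$
\zeta_q(\lambda)=\frac{(e^{ik\cdot\lambda}-1)\,\hat e_q}{\sqrt{2\omega_q}},
$$

$$
V_3=\frac12\sum_{\lambda\ne0}\partial^3v(\lambda)[\zeta_{q_1},\zeta_{q_2},\zeta_{q_3}],\qquad V_4=\frac12\sum_{\lambda\ne0}\partial^4v(\lambda)[\zeta_{q_1},\bar\zeta_{q_1},\zeta_{q_2},\bar\zeta_{q_2}].
$$

In $V_3$ we set $k_3=-k_1-k_2$ modulo the reciprocal lattice. Define

$$
E_1=\frac12\int dq\,\omega_q,\qquad E_2=\frac18\iint dq_1dq_2\,V_4-\frac16\iint dq_1dq_2\sum_{\sigma_3}\frac{|V_3|^2}{\omega_1+\omega_2+\omega_3}. \tag{23}
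$$

All sums and integrals converge absolutely, since $|\zeta_q(\lambda)|\lesssim|k|^{1/2}|\lambda|$.

**Theorem 1.** In the thermodynamic limit, as $\gamma\to\infty$, the ground-state energy per particle is

$$
\boxed{\ \varepsilon_{\rm GS}=\frac{\hbar^2}{mr_0^2}\Big[E_0\gamma^{3/2}+E_1\gamma^{5/4}+E_2\gamma+o(\gamma)\Big].\ } \tag{24}
$$

In the same units the kinetic energy per particle is $\frac12E_1\gamma^{5/4}+E_2\gamma+o(\gamma)$. Both statements hold for the upper and lower limits as $N\to\infty$.

*Proof.* Fix $\nu>0$. We evaluate Eq. (11), letting first $\epsilon\to0$ and then $\ell_0\to\infty$. By Eq. (19), the derivative terms are $o(\epsilon)$ in this limit.

Consider Eq. (14). The cutoff terms with $\ell\le\ell_0$ and the event $r=0$ are negligible by Proposition 6(a). Estimates (i)–(iii) control the edge terms, the pieces with $\ell>\ell_0$, and the remaining pairs that have a site outside $|\lambda|\le\ell_0$. These last pairs have $|m|\ge\ell_0/2$. Together these terms contribute $O_\nu(\sqrt\epsilon/\ell_0)$ to $\|\psi\|$ and $O_\nu(\epsilon/\ell_0)$ to $\langle\xi\cdot\psi\rangle$.

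Finitely many pairs remain, and Proposition 6(b) applies to them. Write the Taylor expansion of the lattice Hessian as $D+M_1(U)+M_2(U)+\cdots$. In the chart frame,

$$
\psi/\sqrt\epsilon\to Y:=-M_1(U)G,\qquad -\langle\xi\cdot\psi\rangle/\epsilon\to\operatorname{tr}\big[G\,\mathbb EM_2(U)\,G\big]. \tag{25}
$$

In the second limit, Eq. (22) removes the term linear in $u$.

We next pass to the limit in $\Theta$. On the Gaussian space set $\delta^0Y=\Pi\cdot Y-\frac12\operatorname{div}Y$ and $\mathcal L^0=\delta^0\nabla$. Let $\Theta^0$ be the corresponding form, with $\epsilon=1$.

The operator $\mathcal L^0$ is the second quantization of the bounded operator $\Omega$. Smooth functions of finitely many differences $U_\lambda-U_0$, bounded with their derivatives, form a core for it. We call these *cylinder functions*. Both $\Theta$ and $\Theta^0$ are bounded by the squared $L^2$ norm. It therefore suffices to treat a finitely supported $Y$ with cylinder coefficients.

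Choose a cylinder function $F$ such that $(\mathcal L^0-i\nu)F$ is close to $\delta^0Y$ in $L^2$. Averaging over the six rotations makes $Y$ and $F$ equivariant. Transfer them to configuration space by substituting $u/\sqrt\epsilon$ for the differences of $U$, rotating by $R$, and multiplying by $w_{\ell_0}$. Call the results $\tilde Y$ and $\tilde F$.

By the chain rule, $\mathcal L\tilde F$ and $\delta\tilde Y/\sqrt\epsilon$ are given by the expressions for $\mathcal L^0F$ and $\delta^0Y$, with $R^Ts/\sqrt\epsilon$ in place of $\Pi$. Derivatives of $w_{\ell_0}$ give errors that vanish as $\epsilon\to0$. Derivatives of $\theta$ give errors of limiting $L^2$ norm $O(1/\ell_0)$.

Proposition 6(b) thus shows that $(\mathcal L-i\nu)\tilde F-\delta\tilde Y/\sqrt\epsilon$ is small in $L^2$. Since $\|(\mathcal L-i\nu)^{-1}\|\le1/\nu$, the resolvent matrix elements converge. Hence $\Theta(\psi)/\epsilon\to\Theta^0(Y)$.

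The field $Y$ in Eq. (25) is the gradient of a quadratic function of $U$. On its two-phonon component with frequencies $\omega_2$ and $\omega_3$, the form $\Theta^0$ multiplies the squared norm by $\nu^2/[(\omega_2+\omega_3)^2+\nu^2]$. Fourier transformation now gives $(\beta-\beta_0)/\epsilon\to\beta_1$, where

$$
\beta_1(\nu)=\iint dq_1dq_2\,\frac{\nu^2\omega_1}{(\omega_1^2+\nu^2)^2}\Big[V_4-\sum_{\sigma_3}\frac{4\omega_2|V_3|^2}{(\omega_2+\omega_3)^2+\nu^2}\Big].
$$

Equation (20) allows us to integrate this limit over $\nu$. We use

$$
\frac2\pi\int_0^\infty\frac{\nu^2\,d\nu}{(x^2+\nu^2)^2}=\frac1{2x},\qquad\frac2\pi\int_0^\infty\frac{\nu^2\,d\nu}{(x^2+\nu^2)^2(y^2+\nu^2)}=\frac1{2x(x+y)^2}.
$$

Symmetrizing over the three phonons gives $\frac2\pi\int\beta_1\,d\nu=4E_2$. By Eq. (10),

$$
\tau=\tfrac12E_1\epsilon+E_2\epsilon^2+o(\epsilon^2),
$$

uniformly for $N\ge N_0(\epsilon)$. The bound $\tau\lesssim\epsilon$ lets us take $N\to\infty$ under the integral in Eq. (4). This gives $E_0+E_1\epsilon+E_2\epsilon^2+o(\epsilon^2)$, which is Eq. (24) in physical units. ∎

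We turn to the pair distribution function. In units with $n=1$, it is defined by

$$
\int g(r)F(r)\,d^2r=\Big\langle\sum_{x\in X\setminus\{x_1\}}F(|x-x_1|)\Big\rangle .
$$

**Theorem 2.** Let $\rho>0$ be a distance occurring in $\Lambda$, and let $F$ be continuous with compact support. As $N\to\infty$ and then $\gamma\to\infty$,

$$
\int g(r)\,F\big(\gamma^{1/8}(r-\rho)\big)\,d^2r\longrightarrow\sum_{|\lambda|=\rho}\int\frac{e^{-t^2/2\varsigma_\lambda^2}}{\sqrt{2\pi}\,\varsigma_\lambda}F(t)\,dt, \tag{26}
$$

where

$$
\varsigma_\lambda^2=\int dq\,\frac{(\lambda\cdot\hat e_q)^2}{|\lambda|^2}\,\frac{1-\cos k\cdot\lambda}{\omega_q}.
$$

The weight of $g$ on any compact set of distances that avoids the lattice shells is $o(\gamma^{-1/4})$.

*Proof.* Take $\ell_0$ larger than twice the distances involved. The number of particles in a fixed disc about particle 1 is $O(\Phi_1)$. By Lemma 2 and Proposition 6(a), configurations that lack a chart, or have a distortion above any fixed threshold in it, contribute $o(\epsilon)$. This proves the last assertion.

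On a chart, $|x_\lambda-x_0|=|\lambda|+\lambda\cdot u_\lambda/|\lambda|+O(|u_\lambda|^2)$. Apply Proposition 6(b). The rotation term is perpendicular to $\lambda$ and drops out. The variance of $\lambda\cdot(U_\lambda-U_0)/|\lambda|$ is $\varsigma_\lambda^2$. ∎

Subtracting the kinetic energy in Theorem 1 gives a sum rule in which the anharmonic coefficient cancels:

$$
\frac12\int\frac{g(r)}{r^3}\,d^2r=E_0+\frac{E_1}{2}\gamma^{-1/4}+o(\gamma^{-1/2}). \tag{27}
$$

Equations (26) and (27) must be satisfied by any approximate theory of $g(r)$ that is to remain accurate at strong coupling. In Eq. (23), the term containing $V_3$ is the energy gained from three-phonon correlations. Its coefficient is fixed by the Hamiltonian, whereas the weight of the three-body term in Ref. [7] is fitted.

## V. Summary and conclusions

We have determined the ground-state energy of two-dimensional dipolar bosons at strong coupling through the first anharmonic order, together with the limiting form of the pair distribution function. The calculation starts from the continuum Hamiltonian and uses no trial crystal or simulation data. Local triangular order, and a defect density $o(\gamma^{-1/4})$, are consequences of the proof.

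The results are asymptotic as $\gamma\to\infty$. They do not supply error bars in the fluid range $\gamma\le256$ of Ref. [7], and they do not establish crystalline order at infinite distance. The coefficients $E_1$ and $E_2$ are given as convergent integrals, which we have not evaluated numerically.

Extending the expansion to higher orders would require quantitative forms of Proposition 6. Extending it to fermions would require a substitute for the positivity of the ground state.
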